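\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{\Bbbk}
\newcommand{\II}{\mathbb I}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_q}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{Left quantum groups and polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a left Hopf algebra of finite Gelfand--Kirillov dimension is a Hopf algebra whenever its generating matrices have left inverses given by a rule of Cramer type, as in the standard constructions. This includes every left Hopf algebra whose left antipode is a coalgebra antimorphism. The main step needs no hypothesis on the generators: a left Hopf algebra of finite Gelfand--Kirillov dimension has no proper nonzero right ideal which is a subcoalgebra. We also show that all coquasitriangular and all cosemisimple left Hopf algebras are Hopf algebras.
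\end{abstract}

\maketitle

\section*{Notation}

\noindent We work over an arbitrary field $\K$. The letter $B$ denotes a bialgebra, with $\Delta f=f_{(1)}\otimes f_{(2)}$, and $\II$ denotes an identity map or matrix. The direct sum of $d$ copies of $X$ is written $X^{\oplus d}$ or $dX$. For a subspace $E$ of an algebra, $E^n$ is the span of the products of $n$ elements of $E$.

Unless otherwise stated, a \emph{comodule} is a finite-dimensional right $B$-comodule. The \emph{matrix} $u$ of a comodule $V$ in a basis $(v_j)$ is defined by $\rho(v_j)=\sum_i v_i\otimes u_{ij}$. It is \emph{multiplicative}: $\Delta u_{ij}=\sum_k u_{ik}\otimes u_{kj}$ and $\varepsilon(u_{ij})=\delta_{ij}$. Its entries span a subcoalgebra $C(V)$, and its transpose is written $u^t$.

The dual space $V^*$ is a left comodule under $v^i\mapsto\sum_j u_{ij}\otimes v^j$. Duality is an exact contravariant correspondence between right and left comodules, with $(V\otimes W)^*=V^*\otimes W^*$. A finite-dimensional subcoalgebra $F$ thus gives two right comodules: $F$ itself, and the dual $F^*$ of the left comodule $F$. Both have their coefficients in $F$. We write $X\preccurlyeq Y$ if no simple comodule occurs more often as a composition factor of $X$ than of $Y$.

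The Gelfand--Kirillov dimension of a right module $M$ over an algebra $R$ is
\[
\GK M=\sup_{Y,E}\ \limsup_{n\to\infty}\frac{\log\dim YE^n}{\log n},
\]
where $Y\subseteq M$ and $1\in E\subseteq R$ run over finite-dimensional subspaces \cite{KL}. It does not increase on passing to submodules, quotients, or finite direct sums of copies of $M$. When $R$ is a bialgebra, it suffices to let $E$ run over subcoalgebras. We say that $R$ has \emph{exponential growth} if $\dim E^n\geq\lambda^n$ for some $E$, some $\lambda>1$ and all $n$.

\section{Introduction}\label{sec:intro}

A \emph{left antipode} of $B$ is a linear map $S:B\to B$ with $S(f_{(1)})f_{(2)}=\varepsilon(f)1$ for all $f$, and a bialgebra possessing one is a \emph{left Hopf algebra}. In terms of matrices, $S(u)u=\II$ for every multiplicative matrix $u$, where $S$ is applied to each entry. A left Hopf algebra is a Hopf algebra exactly when all of these matrices are invertible. Invertibility is inherited by direct sums and tensor products of comodules, so it need only be checked for a family of matrices whose entries generate $B$.

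Green, Nichols and Taft \cite{GNT} showed that a left antipode need not be a right antipode. In their free examples, $S$ is an antimorphism of algebras and of coalgebras. Nichols and Taft \cite{NT} then found examples in which no left antipode has either property.

Taft and his collaborators went on to look for a \emph{one-sided quantum group}: an example resembling the quantized coordinate ring of an algebraic group, which might be of use in physics. A first attempt \cite{RT1} produced a Hopf algebra. Rodr\'\i guez-Romo and Taft \cite{RT2} obtained a one-sided example mapping onto $\mathrm{SL}_q(2)$, and Lauve and Taft \cite{LT} constructed one, $\SLt(n)$, mapping onto $\mathrm{SL}_q(n)$ for each $n\geq2$. These algebras are much larger than their models. The coordinate ring $\mathrm{SL}_q(n)$ has polynomial growth, has an $R$-matrix, and is cosemisimple for generic $q$. One would like to know whether a better choice of relations can give a one-sided quantum group with any of these three features.

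It is immediate that a left Hopf algebra is a Hopf algebra if it is \emph{weakly finite}, that is, if all its left invertible square matrices are invertible. This covers commutative and noetherian algebras; see \cite{GNT,Skr} for results in this direction. Group algebras of polynomial growth are weakly finite, by an argument with almost invariant sets \cite{AOP}. However, polynomial growth does not make a bialgebra weakly finite. Jacobson's algebra $\K\langle x,y\rangle/(yx-1)$ \cite{Jac} is a bialgebra of Gelfand--Kirillov dimension two.

The constructions in \cite{GNT,RT2,LT} have one feature in common. The left inverse of each generating matrix comes from an invariant pairing, in the way that Cramer's rule comes from the determinant. We call such left Hopf algebras \emph{of Cramer type} (Definition~\ref{def:cramer}). Our main result, Theorem~\ref{thm:main}, is that
\begin{quote}
\emph{a left Hopf algebra of Cramer type and of finite Gelfand--Kirillov dimension is a Hopf algebra.}
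\end{quote}
So no choice of generators and relations yields a one-sided quantum group of this type with the growth of an algebraic group. The proof rests on Theorem~\ref{thm:ideal}, which holds for every left Hopf algebra of finite Gelfand--Kirillov dimension and is proved by counting composition factors. We know of no left Hopf algebra which is not of Cramer type, but we have not been able to remove this hypothesis from the main result in general.

Section~\ref{sec:special} treats the quotients of $\SLt(n)$, where a short argument gives exponential growth. Section~\ref{sec:general} prepares the general case, which is completed in Section~\ref{sec:main}. In Section~\ref{sec:other} we exclude $R$-matrices and cosemisimplicity, with no hypothesis on growth or generators.

\section{The Case of $\SLt(n)$}\label{sec:special}

The algebra $\SLt(n)$ is generated by the entries of an $n\times n$ multiplicative matrix $(X_{ij})$. Let $V$ be the corresponding comodule. Put $\omega(I)=(-q)^{-\ell(I)}$ if $I=(i_1,\ldots,i_n)$ is a permutation with $\ell(I)$ inversions, and $\omega(I)=0$ for all other $n$-tuples. The relations of \cite{LT} are
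\[
\sum_{J}\omega(J)\,X_{j_1i_1}\cdots X_{j_ni_n}=\omega(I)\qquad\text{for all }I.
\]
They say that $\omega:V^{\otimes n}\to\K$ is a comodule map. This form is nondegenerate in its first argument and in its last, which suggests the following definition.

\begin{definition}\label{def:cramer}
A \emph{left pairing} for a comodule $V$ is a comodule map $W\otimes V\to\K$ under which no nonzero vector of $V$ is orthogonal to all of $W$. A \emph{right pairing} for $V$ is a comodule map $V\otimes W\to\K$ with the same property. A left Hopf algebra is \emph{of Cramer type} if it is generated as an algebra by the coefficients of comodules having left pairings.
\end{definition}

Let $d=\dim V$. Given a left pairing, choose a basis of $W$ whose first $d$ vectors are dual to the basis of $V$ and whose remaining vectors are orthogonal to $V$. The matrices $u$ and $w$ of $V$ and $W$ then satisfy
\begin{equation}\label{eq:pair}
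\sum_{i=1}^d w_{il}u_{ij}=\delta_{lj}\qquad(l\leq\dim W,\ j\leq d).
\end{equation}
In the same way, a right pairing provides a right inverse of $u^t$.

If a left antipode $S$ is a coalgebra antimorphism, then $w=S(u)^t$ is multiplicative and satisfies (\ref{eq:pair}). Hence all Hopf algebras and the examples of \cite{GNT} are of Cramer type. So is $\SLt(n)$, with $W=V^{\otimes(n-1)}$.

We need two consequences of Jacobson's observation \cite{Jac} that a one-sided inverse produces infinite direct sums.

\begin{lemma}\label{lem:jac}
Let $s,u$ be $d\times d$ matrices over an algebra $R$ with $su=\II$. Put $z=\II-us$, and let $K$ be the left module of rows $g$ with $gu=0$.

\noindent\textit{1.} The right module of columns $zR^{\oplus d}$ has $\GK zR^{\oplus d}\leq\GK R-1$.

\noindent\textit{2.} If the left module $R$ embeds in a finite direct sum of copies of $K$, then $R$ has exponential growth.
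\end{lemma}

\begin{proof}
(1) Note that $sz=0$. If $\sum_{i\leq l}u^iy_i=0$ with $y_i\in zR^{\oplus d}$, then multiplying by $s^l$ gives $y_l=0$. So the sum of the modules $u^izR^{\oplus d}$ is direct. Let $Y\subseteq zR^{\oplus d}$ be finite-dimensional, and enlarge $E$ to contain the entries of $u$ and of the elements of $Y$. Then $\bigoplus_{i<n}u^iYE^n\subseteq(E^{2n})^{\oplus d}$, whence $n\dim YE^n\leq d\dim E^{2n}$.

(2) Similarly, the modules $Ks^i\cong K$ form a direct sum in $R^{\oplus d}$. The hypothesis therefore gives an embedding $R^{\oplus(d+1)}\to R^{\oplus d}$. If $E$ contains the entries of its matrix, then $(d+1)\dim E^n\leq d\dim E^{n+1}$ for all $n$.
\end{proof}

In a left Hopf algebra we have $f_{(1)}\otimes S(f_{(2)})f_{(3)}g=f\otimes g$. This gives the cancellation rule
\begin{equation}\label{eq:cancel}
f_{(1)}\otimes f_{(2)}g=0\quad\Longrightarrow\quad f=0\ \text{ or }\ g=0.
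\end{equation}

\begin{lemma}\label{lem:perfect}
Let $B$ be a left Hopf algebra which does not have exponential growth. If $V$ has a left pairing, then its matrix $u$ has a left inverse $s$ such that $s^t$ is multiplicative.
\end{lemma}

\begin{proof}
In the notation of (\ref{eq:pair}), fix $l>d$ and put $g=(w_{1l},\ldots,w_{dl})$. Then $gu=0$, and
\[
\sum_{i\leq d}\Delta(g_i)(u_{ij}\otimes1)=\sum_k\Big(\sum_{i\leq d}w_{ik}u_{ij}\Big)\otimes w_{kl}=1\otimes g_j.
\]
So $fg=0$ implies $f_{(1)}\otimes f_{(2)}g_j=0$ for all $j$. If $g$ were nonzero, then by (\ref{eq:cancel}) the map $f\mapsto fg$ would embed $B$ in $K$, contrary to Lemma~\ref{lem:jac}. Thus $w_{il}=0$ for $i\leq d<l$, and the upper left $d\times d$ block of $w$ is multiplicative. Take $s$ to be its transpose.
\end{proof}

\begin{proposition}\label{prop:exp}
Let $B$ be a left Hopf algebra generated by the coefficients of comodules having both left and right pairings. Then $B$ is a Hopf algebra or has exponential growth. In particular, this holds for every left Hopf algebra which is a bialgebra quotient of $\SLt(n)$.
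\end{proposition}

\begin{proof}
Suppose that $B$ does not have exponential growth. Let $u$ be the matrix of one of the given comodules, take $s$ from Lemma~\ref{lem:perfect}, and put $z=\II-us$. From $\Delta s_{kj}=\sum_b s_{bj}\otimes s_{kb}$ we get
\[
\sum_j\Delta(z_{ij})(u_{jb}\otimes1)=u_{ib}\otimes1-\sum_{a,k}u_{ia}\otimes u_{ak}s_{kb}=\sum_a u_{ia}\otimes z_{ab}.
\]
Hence $fz=0$ implies $\sum_a f_{(1)}u_{ia}\otimes f_{(2)}z_{ab}=0$. Since $u^t$ has a right inverse, it follows that $f_{(1)}\otimes f_{(2)}z_{ab}=0$ for all $a,b$. The rows of $z$ lie in $K$. If $z$ were nonzero, then by (\ref{eq:cancel}) the map $f\mapsto fz$ would embed $B$ in $K^{\oplus d}$. By Lemma~\ref{lem:jac}, $z=0$.
\end{proof}

\section{The General Case}\label{sec:general}

The last proof used a right pairing to control the left annihilator of $z$. When there is only a left pairing, we turn to the right annihilator.

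\begin{lemma}\label{lem:ann}
Let $u$ be a multiplicative matrix over $B$ with a left inverse $s$. Put $z=\II-us$ and $J=\{f\in B: zf=0\}$. Then $J$ is a right ideal, $\Delta J\subseteq J\otimes B$, and $\GK B/J\leq\GK B-1$. If $s^t$ has a left inverse, then $J$ is a subcoalgebra.
\end{lemma}

\begin{proof}
The map $f\mapsto zf$ embeds $B/J$ in $d$ copies of $zB^{\oplus d}$, so the inequality follows from Lemma~\ref{lem:jac}. For $f\in J$ we have $f\II=ug$ with $g=sf$, and so
\[
\delta_{ij}\,\Delta f=\sum_{k,l}(u_{il}\otimes u_{lk})\,\Delta g_{kj}.
\]
Recall that $zu=0$. Multiplying on the left by $z_{ai}\otimes1$ and summing over $i$ gives $z_{aj}f_{(1)}\otimes f_{(2)}=0$. Thus $\Delta f\in J\otimes B$. Multiplying instead by $\sum_p s_{pi}\otimes z_{ap}$ and summing over $i$ gives
\[
\sum_p s_{pj}f_{(1)}\otimes z_{ap}f_{(2)}=0.
\]
If $s^t$ has a left inverse, then $f_{(1)}\otimes z_{ap}f_{(2)}=0$ for all $a,p$, so that also $\Delta f\in B\otimes J$.
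\end{proof}

In a Hopf algebra, a nonzero right ideal which is a subcoalgebra contains $1$, because it contains the elements $f_{(1)}S(f_{(2)})$. That argument uses the very identity we wish to prove, and polynomial growth alone is no substitute for it.

\begin{example}
In Jacobson's algebra, with $x$ and $y$ grouplike, take $u=(x)$ and $s=(y)$. Then $J$ has the basis $x^iy^j$ with $i\geq1$, $j\geq0$. It is a proper right ideal and a subcoalgebra. This bialgebra has no left antipode, since $y$ has no left inverse.
\end{example}

The idea for excluding such a $J$ is easiest to see with sets. Suppose that $J$ is a right ideal of a monoid, that $F$ is a large ball, and that $M$ is the part of a comparable ball lying outside $J$. Left inverses ensure that $gf\notin J$ for a fixed proportion of the pairs $(g,f)\in M\times F$. Left cancellation makes the map $(g,f)\mapsto(g,gf)$ injective. Hence $|M|\,|F|$ is at most of the order of $|M|^2$, and $M$ cannot be small. For a bialgebra, these two steps take the following form.

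Let $B$ be a left Hopf algebra, $F$ a finite-dimensional subcoalgebra, and $Y$ a comodule with $d\times d$ matrix $u$. Regard the elements of $Y\otimes F$ as columns with entries in $F$. Then $f\mapsto uf$ is a comodule map $Y\otimes F\to(C(Y)F)^{\oplus d}$. It is injective because $u$ has a left inverse. Therefore
\begin{equation}\label{eq:upper}
Y\otimes F\ \preccurlyeq\ (\dim Y)\,\big(C(Y)F\big).
\end{equation}

Next regard the elements of $F\otimes Y^*$ as rows. Then $g\mapsto gu$ is a map of \emph{left} comodules $F\otimes Y^*\to(FC(Y))^{\oplus d}$. We will also use the map
\[
\Gamma:B\otimes B\to B\otimes B,\qquad\Gamma(g\otimes f)=gf_{(1)}\otimes f_{(2)}.
\]
It is a map of left comodules, when $B$ coacts on both factors of the source and on the first factor only of the target. Suppose that $C$ and $C'$ are subcoalgebras with $S(C)\subseteq C'$. For every subspace $G$ of $B$,
\begin{equation}\label{eq:lower}
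\Gamma\big(G(C')^n\otimes C^n\big)\ \supseteq\ G\otimes C^n.
\end{equation}
Indeed, for $c^1,\ldots,c^n\in C$, the element $g\otimes c^1\cdots c^n$ is the image of
\[
gS(c^n_{(1)})\cdots S(c^1_{(1)})\otimes c^1_{(2)}\cdots c^n_{(2)}.
\]

Polynomial growth enters through a pigeonhole argument.

\begin{lemma}\label{lem:pigeon}
Let $\gamma:\mathbb N\to[1,\infty)$ be nondecreasing and bounded by a polynomial, and let $\eta>0$. For every large $r$ there is an integer $m$ with $r\leq m\leq r(\log r)^2$ and $\gamma(m+r)\leq(1+\eta)\gamma(m)$.
\end{lemma}

\begin{proof}
Otherwise $\gamma((l+1)r)>(1+\eta)^l$ for $l=\lfloor(\log r)^2\rfloor$. The right side eventually exceeds any polynomial in $r$.
\end{proof}

\section{Main Results}\label{sec:main}

After dualizing, (\ref{eq:lower}) is a statement about tensoring with $F^*$, whereas (\ref{eq:upper}) concerns tensoring with $F$. These two comodules may have different composition factors when $B$ is not cosemisimple. We begin by comparing them.

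\begin{proposition}\label{prop:compare}
Let $B$ be a left Hopf algebra with $\GK B<\infty$. Let $1\in C_0\subseteq C_1$ be finite-dimensional subcoalgebras with $S(C_0)\subseteq C_1$. For every large $n$ there are an integer $t$, with $n\leq t\leq n^{1+o(1)}$, and a comodule $N$ such that
\begin{equation}\label{eq:compare}
d\,F^*\preccurlyeq(\dim F)\,F\oplus N\qquad\text{and}\qquad\dim N\leq\tfrac14\,d\dim F,
\end{equation}
where $d=\dim C_0^n$ and $F=C_1^t$.
\end{proposition}

\begin{proof}
Put $\eta=1/12$. Use Lemma~\ref{lem:pigeon} twice, to choose $a$ and then $m$ with
\[
\dim C_0^{a+n}\leq(1+\eta)\dim C_0^a,\qquad\dim C_1^{m+2r}\leq(1+\eta)\dim C_1^m,
\]
where $r=a+n$. Then $t=m+2r$ lies in the required range. Put
\[
A=C_0^r,\qquad F'=C_1^{m+r},\qquad F=C_1^{t}.
\]
Let $Y$ be the comodule $C_0^n$, with $d\times d$ matrix $u$. Let $G$ be the space of rows $g\in(F')^{\oplus d}$ with $gu=0$.

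\smallskip
\noindent\emph{Claim:} $\dim G\leq2\eta\,d\dim F'$.

\noindent Let $H$ be the space of columns $uf$ with $f\in(C_0^a)^{\oplus d}$. Then $H\subseteq A^{\oplus d}$, and since $u$ has a left inverse,
\[
\dim H=d\dim C_0^a\geq(1-\eta)\,d\dim A.
\]
For $g\in G$ and $h=uf\in H$ we have
\begin{equation}\label{eq:kernel}
\Gamma\Big(\sum_k g_k\otimes h_k\Big)=\sum_{j,k,l}g_ku_{kl}\,f_{j(1)}\otimes u_{lj}f_{j(2)}=0.
\end{equation}
Take leading coordinates in $G$ and in $H$, in opposite orders:
\begin{align*}
G_i&=\{g_i: g\in G,\ g_k=0\text{ for }k>i\}\subseteq F',\\
H_i&=\{h_i: h\in H,\ h_k=0\text{ for }k<i\}\subseteq A.
\end{align*}
Then $\sum_i\dim G_i=\dim G$ and $\sum_i\dim H_i=\dim H$. For $g$ and $h$ as in these definitions, $\sum_kg_k\otimes h_k=g_i\otimes h_i$. So (\ref{eq:kernel}) shows that $\Gamma$ vanishes on $G_i\otimes H_i$.

By (\ref{eq:lower}), $\Gamma(F'\otimes A)$ contains $C_1^m\otimes A$. Hence the kernel of $\Gamma$ on $F'\otimes A$ has dimension at most $\eta\dim F'\dim A$. Writing $x_i=\dim G_i/\dim F'$ and $y_i=\dim H_i/\dim A$, we obtain $x_iy_i\leq\eta$, and so
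\[
x_i=x_iy_i+x_i(1-y_i)\leq\eta+(1-y_i).
\]
Since $\sum_i(1-y_i)\leq\eta d$, summing over $i$ proves the claim.

\smallskip
Now let $P$ be the image of the left comodule map $F'\otimes Y^*\to F^{\oplus d}$ given by $g\mapsto gu$. By the claim,
\[
\dim P\geq(1-2\eta)\,d\dim F'\geq(1-3\eta)\,d\dim F.
\]
So $N=(F^{\oplus d}/P)^*$ has dimension at most $\frac14d\dim F$. The comodule $d\,F^*$ has the same composition factors as $P^*\oplus N$, and $P^*$ embeds in $(F')^*\otimes Y$. Finally, $Y$ is a subcoalgebra with $F'Y\subseteq F$, so (\ref{eq:upper}) gives $(F')^*\otimes Y\preccurlyeq(\dim F)\,F$.
\end{proof}

\begin{theorem}\label{thm:ideal}
Let $B$ be a left Hopf algebra with $\GK B<\infty$. The only right ideals of $B$ which are subcoalgebras are $0$ and $B$. Equivalently, $CB=B$ for every nonzero subcoalgebra $C$. In particular, every grouplike element of $B$ is invertible.
\end{theorem}

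\begin{proof}
Let $J\neq B$ be a right ideal and a subcoalgebra. The following two claims force $J=0$.

\smallskip
\noindent\emph{Claim:} if $J\neq0$, then $\GK B/J\leq\GK B-1$.

\noindent Let $u$ be the $d\times d$ matrix of a nonzero finite-dimensional subcomodule of $J$, and put $z=\II-uS(u)$. The entries of $u$ lie in $J$, so $z_{11}\equiv1$ modulo $J$. Taking the first coordinate therefore maps $zB^{\oplus d}$ onto $B/J$. Apply Lemma~\ref{lem:jac}.

\smallskip
\noindent\emph{Claim:} $\GK B/J\geq\GK B$.

\noindent For a comodule $X$, let $X^\flat$ be the direct sum, with multiplicities, of those composition factors $T$ of $X$ for which $C(T)\not\subseteq J$. Put $\varphi(X)=\dim X^\flat$. The function $\varphi$ is additive on exact sequences and monotone for $\preccurlyeq$. Moreover,
\begin{equation}\label{eq:phi}
\varphi(\K)=1,\qquad\varphi(X\otimes Y)=\varphi(X^\flat\otimes Y),\qquad\varphi(D)\leq\dim D/(D\cap J)
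\end{equation}
for all comodules $X,Y$ and finite-dimensional subcoalgebras $D$. The first statement holds because $1\notin J$. The second holds because $C(T)\subseteq J$ implies $C(T\otimes Y)=C(T)C(Y)\subseteq J$. The third holds because the subcomodule $D\cap J$ has its coefficients in $J$.

Let $C_0$ be any finite-dimensional subcoalgebra containing $1$. Choose finite-dimensional subcoalgebras $C_0\subseteq C_1\subseteq C_2$ with $S(C_0)\subseteq C_1$ and $S(C_1)\subseteq C_2$. For large $n$, take $d$, $t$, $F$ and $N$ as in Proposition~\ref{prop:compare}.

The function $\gamma(m)=\varphi\big((C_2^m)^*\big)$ is nondecreasing, and $1\leq\gamma(m)\leq\dim C_2^m$. By Lemma~\ref{lem:pigeon} there is an $m\leq t(\log t)^2$ with $\gamma(m+t)\leq2\gamma(m)$. Put
\[
E=C_2^{m+t},\qquad X=(E^*)^\flat,\qquad x=\dim X=\gamma(m+t),\qquad l=m+2t.
\]

We estimate $\varphi(X\otimes F^*)$ in two ways. By (\ref{eq:lower}), $\Gamma(E\otimes F)$ contains $C_2^m\otimes F$, which is a direct sum of $\dim F$ copies of the left comodule $C_2^m$. Dualizing gives $(\dim F)(C_2^m)^*\preccurlyeq E^*\otimes F^*$. Hence, by (\ref{eq:phi}),
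\begin{equation}\label{eq:below}
\varphi(X\otimes F^*)=\varphi(E^*\otimes F^*)\geq\gamma(m)\dim F\geq\tfrac12\,x\dim F.
\end{equation}
On the other hand, $C(X)F\subseteq EF\subseteq C_2^l$. So (\ref{eq:compare}) and (\ref{eq:upper}) give
\begin{equation}\label{eq:above}
\begin{aligned}
d\,\varphi(X\otimes F^*)&\leq(\dim F)\,\varphi(X\otimes F)+x\dim N\\
&\leq x(\dim F)\big(\varphi(C_2^l)+\tfrac14d\big).
\end{aligned}
\end{equation}
Comparing (\ref{eq:below}) with (\ref{eq:above}), we find $d\leq4\varphi(C_2^l)$. By (\ref{eq:phi}), this yields
\[
\dim C_0^n\leq4\dim\,(C_2^l+J)/J.
\]
This holds for every large $n$, with $n\leq l\leq n^{1+o(1)}$. Therefore
\[
\limsup_{n\to\infty}\frac{\log\dim C_0^n}{\log n}\leq\GK B/J.
\]
Since $C_0$ was arbitrary, the claim follows.
\end{proof}

\begin{theorem}\label{thm:main}
For a left Hopf algebra $B$ with $\GK B<\infty$, the following are equivalent.

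\noindent\textit{1.} $B$ is a Hopf algebra.

\noindent\textit{2.} Some left antipode of $B$ is a coalgebra antimorphism.

\noindent\textit{3.} $B$ is of Cramer type.

\noindent\textit{4.} $B$ is generated by the entries of multiplicative matrices, each of which has a left inverse whose transpose is left invertible.

\noindent These conditions always hold if the simple comodules have bounded dimension.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is standard, and $(2)\Rightarrow(3)$ was noted after Definition~\ref{def:cramer}. Lemma~\ref{lem:perfect} gives $(3)\Rightarrow(4)$, since every multiplicative matrix is left invertible.

Assume (4), and let $u$ be one of the generating matrices, with its given left inverse $s$. The right ideal $J$ of Lemma~\ref{lem:ann} is a subcoalgebra. It is nonzero, because $\GK B/J<\GK B$. By Theorem~\ref{thm:ideal} it contains $1$, which says that $us=\II$. This proves (1).

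Finally, suppose that all simple comodules have dimension at most $\delta$. Let $u$ be any multiplicative matrix, and form $J$ as in Lemma~\ref{lem:ann} with $s=S(u)$. If $C(T)\subseteq J$ for some simple comodule $T$, then $J\supseteq C(T)B=B$ by Theorem~\ref{thm:ideal}, and $u$ is invertible.

Suppose there is no such $T$, and let $F$ be a finite-dimensional subcoalgebra. Then $F\cong\bigoplus_T n_TI_T$, where $T$ runs over the simple $F$-comodules, $I_T$ is the injective hull of $T$ over $F$, and $n_T\leq\dim T\leq\delta$. Recall that $F\cap J$ is a subcomodule of $F$. In each $C(T)$, choose a copy of $T$ not contained in $J$. These copies are pairwise nonisomorphic, so their sum meets $J$ trivially, and so does its injective hull in $F$. Thus
\[
\dim F/(F\cap J)\geq\sum_T\dim I_T\geq\delta^{-1}\dim F
\]
for all $F$. This contradicts $\GK B/J\leq\GK B-1$.
\end{proof}

\begin{remark}
Neither theorem requires $B$ to be finitely generated. Reversing both the product and the coproduct gives the corresponding results for right antipodes.

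Saracco \cite{Sar} proved that the free Hopf module functor $-\otimes B$ is Frobenius if and only if $B$ has a right antipode which is an antimorphism of algebras and of coalgebras; see \cite{BFS} for a braided version. By Theorem~\ref{thm:main}, a bialgebra of finite Gelfand--Kirillov dimension has this Frobenius property if and only if it is a Hopf algebra.
\end{remark}

\section{$R$-Matrices and Cosemisimplicity}\label{sec:other}

It remains to consider the other two features of $\mathrm{SL}_q(n)$ named in the introduction. In both cases we construct a comodule map $\K\to V\otimes W$ whose coefficient matrix $\tau$ has rank $\dim V$. The matrices of $V$ and $W$ then satisfy $u\tau w^t=\tau$, so $u$ has a right inverse.

Of a coquasitriangular structure we use only that it gives a braiding $c_{X,Y}:X\otimes Y\to Y\otimes X$ of the comodules. The idea of exploiting a linear dependence among the $n!$ permutation braids, together with the braid identity used below, is due to Etingof and Penneys \cite{EP}. McRae \cite{McR} has extended their method to pivotal braided r-categories. Those results start from a morphism $Y\otimes X\to\K$, whereas a left antipode only makes $\K$ a subquotient of some $Y\otimes X$.

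\begin{theorem}\label{thm:other}
A left Hopf algebra $B$ is a Hopf algebra in each of the following cases.

\noindent\textit{1.} $B$ is coquasitriangular.

\noindent\textit{2.} $B$ is cosemisimple.
\end{theorem}

\begin{proof}[Proof (1)]
Fix a comodule $V\neq0$, with basis $(v_i)$ and matrix $u$. Call a comodule map $T:N\to N'$ \emph{admissible} if there are a comodule $Z$ and comodule maps $b:N\to V\otimes Z$ and $a:Z\otimes V\to N'$ with
\begin{equation}\label{eq:adm}
(\II_V\otimes a)(b\otimes\II_V)=c_{V,N'}^{-1}(T\otimes\II_V).
\end{equation}
By naturality of $c$, admissible maps remain admissible when composed with comodule maps on either side. If $T$ is admissible, then so is $\II_Y\otimes T$: use the maps $(c_{V,Y}^{-1}\otimes\II_Z)(\II_Y\otimes b)$ and $\II_Y\otimes a$.

\smallskip
\noindent\emph{Claim:} there is a nonzero admissible map.

\noindent On $V^{\otimes n}$, let $c_i$ be the braiding of the factors $i$ and $i+1$. Put $p_j=c_jc_{j+1}\cdots c_{n-1}$, with $p_n=\II$. Define spaces of comodule endomorphisms by $\mathcal E_1=\K\II$ and $\mathcal E_n=\sum_{j=1}^np_j(\mathcal E_{n-1}\otimes\II)$. If all these sums were direct, we would have $n!=\dim\mathcal E_n\leq(\dim V)^{2n}$ for all $n$. So for some $n\geq2$ there is a relation
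\[
\sum_{j\leq l}p_j(T_j\otimes\II)=0\qquad\text{with }T_j\in\mathcal E_{n-1},\ T_l\neq0.
\]
For $j<l$, the braid relations give $p_l^{-1}p_j=p_j(c_{l-1}\cdots c_{n-2})^{-1}$. In this word $c_{n-1}$ occurs exactly once, with exponent one. Put $N=V^{\otimes(n-1)}$ and $Z=(V^{\otimes(n-2)})^{\oplus(l-1)}$. Multiplying the relation by $p_l^{-1}$, we obtain
\[
T_l\otimes\II_V=(a\otimes\II_V)(\II_Z\otimes c_{V,V})(b'\otimes\II_V)
\]
for suitable comodule maps $b':N\to Z\otimes V$ and $a:Z\otimes V\to N$. Put $b=c_{V,Z}^{-1}b'$. The right side becomes
\[
(a\otimes\II_V)\,c_{V,Z\otimes V}\,(b\otimes\II_V)=c_{V,N}(\II_V\otimes a)(b\otimes\II_V),
\]
so $T_l$ is admissible.

\smallskip
Let $X\neq0$ be the image of $T_l$. The left antipode shows that $1\in Y\,C(X)$ for some finite-dimensional subcoalgebra $Y$. The comodule $Y\,C(X)$ is a quotient of a sum of copies of $Y\otimes X$. Hence $\K$ is a subquotient of $Y\otimes X$, which is the image of $\II_Y\otimes T_l$. Restricting the source of this map and passing to a quotient of its target, we get an admissible map of the form $\iota p$, where $p:N\to\K$ is surjective and $\iota:\K\to N'$ is injective. For this map, (\ref{eq:adm}) reads
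\begin{equation}\label{eq:zigzag}
(\II_V\otimes a)(b(\nu)\otimes v)=p(\nu)\,v\otimes\iota(1)\qquad(\nu\in N,\ v\in V).
\end{equation}

Let $Z_0$ be the smallest subspace of $Z$ with $b(\ker p)\subseteq V\otimes Z_0$. If $\sum_jv_j\otimes y_j$ lies in the subcomodule $b(\ker p)$, then $\sum_j(1\otimes u_{ij})\rho(y_j)\in Z_0\otimes B$ for all $i$. Multiplying by $S(u)$ gives $\rho(y_j)\in Z_0\otimes B$. So $Z_0$ is a subcomodule, and $b$ induces a comodule map
\[
\K\cong N/\ker p\longrightarrow V\otimes Z/Z_0,\qquad1\mapsto\sum_iv_i\otimes(e_i+Z_0).
\]
By (\ref{eq:zigzag}), $a(Z_0\otimes V)=0$ and $a(e_i\otimes v_j)=\delta_{ij}\iota(1)$. The $e_i$ are therefore linearly independent modulo $Z_0$. The displayed map has rank $\dim V$, as required.
\end{proof}

\begin{proof}[Proof (2)]
Choose a right comodule map $h:B\to\K$ with $h(1)=1$. Let $V$ be a comodule with basis $(v_j)$ and matrix $u$. For each $i$, the formula $f\otimes v_j\mapsto h(fu_{ij})$ defines a comodule map $B\otimes V\to\K$, and $\sum_ih(S(u_{1i})u_{i1})=1$. Since $B$ is a sum of simple comodules and $v_1$ can be any nonzero vector, we conclude:
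\begin{quote}
$(\star)$ \emph{for each $0\neq v\in V$ there are a simple comodule $W$ and a comodule map $W\otimes V\to\K$ which is nonzero on $W\otimes v$.}
\end{quote}

Now let $V$ be simple. By $(\star)$ and semisimplicity, there is a nonzero comodule map $\tau:\K\to W\otimes V$ with $W$ simple. Applying $(\star)$ to $W$, we find a simple comodule $W'$ and a comodule map $e:W'\otimes W\to\K$ for which
\[
(e\otimes\II_V)(\II_{W'}\otimes\tau):W'\to V
\]
is nonzero, and hence an isomorphism. It follows that $\tau$ has rank $\dim V$, so that $\dim V\leq\dim W$. It also follows that $\K$ is a quotient of $V\otimes W$. By semisimplicity there is then a nonzero comodule map $\tau':\K\to V\otimes W$. The same argument shows that $\tau'$ has rank $\dim W$. Hence $\dim W=\dim V$, and $\tau'$ is the required map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOP}
P. Ara, K.~C. O'Meara, F. Perera,
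`Stable finiteness of group rings in arbitrary characteristic',
{\em Adv. Math.} {\bf 170} (2002), 224--238.

\bibitem{BFS}
L. Bottegoni, D. Ferri, P. Saracco,
`Frobenius functors and one-sided Hopf algebras in braided monoidal categories',
arXiv:2609.13028.

\bibitem{EP}
P. Etingof, D. Penneys,
`Rigidity of non-negligible objects of moderate growth in braided categories',
arXiv:2412.17681.

\bibitem{GNT}
J.~A. Green, W.~D. Nichols, E.~J. Taft,
`Left Hopf algebras',
{\em J. Algebra} {\bf 65} (1980), 399--411.

\bibitem{Jac}
N. Jacobson,
`Some remarks on one-sided inverses',
{\em Proc. Amer. Math. Soc.} {\bf 1} (1950), 352--355.

\bibitem{KL}
G.~R. Krause, T.~H. Lenagan,
{\em Growth of algebras and Gelfand--Kirillov dimension},
revised ed., Grad. Stud. Math. 22, Amer. Math. Soc., 2000.

\bibitem{LT}
A. Lauve, E.~J. Taft,
`A class of left quantum groups modeled after $\mathrm{SL}_q(n)$',
{\em J. Pure Appl. Algebra} {\bf 208} (2007), 797--803.

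\bibitem{McR}
R. McRae,
`Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras',
arXiv:2611.17732.

\bibitem{NT}
W.~D. Nichols, E.~J. Taft,
`The left antipodes of a left Hopf algebra',
{\em Contemp. Math.} {\bf 13} (1982), 363--368.

\bibitem{RT1}
S. Rodr\'\i guez-Romo, E.~J. Taft,
`Some quantum-like Hopf algebras which remain noncommutative when $q=1$',
{\em Lett. Math. Phys.} {\bf 61} (2002), 41--50.

\bibitem{RT2}
S. Rodr\'\i guez-Romo, E.~J. Taft,
`A left quantum group',
{\em J. Algebra} {\bf 286} (2005), 154--160.

\bibitem{Sar}
P. Saracco,
`Hopf modules, Frobenius functors and (one-sided) Hopf algebras',
arXiv:1904.13065.

\bibitem{Skr}
S. Skryabin,
`New results on the bijectivity of antipode of a Hopf algebra',
{\em J. Algebra} {\bf 306} (2006), 622--633.

\end{thebibliography}
\end{document}
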